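# Frequentist coverage of the reference posterior distribution in Gaussian Process modeling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reference prior of Berger, De Oliveira and Sansó is recommended for Gaussian Process models on two grounds: its posterior is proper, and its credible intervals cover well in simulations. The first is a theorem, completed by Muré. This article proves the second for isotropic Matérn kernels of any smoothness, in any dimension and with any linear trend. Let $I$ be the Fisher information on the logarithm of the correlation length. Credible bounds for this length have their nominal coverage up to an error $C/I$, whereas tilting the prior causes an error of order $I^{-1/2}$. When $I$ stays bounded, as under infill sampling in dimension at most three, a bound with tail probability $\alpha$ still fails with probability at most $C\alpha\log^5(1/\alpha)/\min(1,\sqrt I)$. The latter guarantee extends to predictions and trend coefficients. The constants depend neither on the sample size nor on the design set, provided the sample size exceeds a fixed threshold and the correlation length is not much shorter than the median spacing of the design.

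## 1. Introduction

A Gaussian Process model has a trend, a variance and a correlation length, and the data often say little about the last of these. A Bayesian treatment accounts for this uncertainty. Its answer then depends on the prior, and the dependence need not fade as observations accumulate.

Berger, De Oliveira and Sansó (2001) compared default priors and recommended the reference prior for two reasons. It gives a proper posterior, and in their simulations its credible intervals for the correlation length behaved like confidence intervals.

The first reason has been studied closely. Paulo (2005), Ren, Sun and He (2012) and Gu, Wang and Berger (2018) considered product kernels and nugget effects. Muré (2021) found that the existing arguments apply only to rough kernels, and proved propriety for smooth isotropic ones.

The second reason still rests on simulation; see also De Oliveira and Han (2023), Burn (2023) and the review by Gu and De Oliveira (2025). Propriety ensures that credible intervals exist, but does not say whether they can be trusted.

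The available asymptotic theory leaves this question open. Mardia and Marshall (1984) and Bachoc (2014) obtain first-order limits on expanding domains, and at first order all smooth priors are equivalent.

On a fixed domain of dimension at most three, the Matérn correlation length cannot be estimated consistently (Zhang, 2004). Li (2022) describes the posterior in this regime, where the marginal of the correlation length does not in general concentrate. Recent fixed-domain limit theorems concern parameters that can be estimated consistently (Qaqish, Banerjee and Li, 2026; Simas and Wallin, 2026).

Our main results are Theorems 4.3 and 4.4. Both are finite-sample inequalities, uniform over design sets, so they cover infill, expanding and clustered sampling together. The first shows that the reference prior is probability matching to second order, and that tilting it destroys this property. The second remains informative when consistent estimation is impossible. To our knowledge, no coverage guarantee of either kind was known for this model.

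Section 2 describes the model. Section 3 explains what the classical matching argument lacks here. Section 4 states the results. Proofs are in Appendix A and rely on auxiliary facts from Appendix B.

## 2. Setting

We use the Universal Kriging framework of Berger et al. (2001) and Muré (2021). A Gaussian process $Y$ on $\mathbb R^r$ has mean $f=\sum_{j\le p}\beta_jf_j$ and covariance $\sigma^2K(\|x-x'\|/\theta)$, where
$$K(t)=2^{1-\nu}\Gamma(\nu)^{-1}t^\nu\mathcal K_\nu(t)$$
is the Matérn kernel with known smoothness $\nu>0$. The vector $y$ collects the values of $Y$ at distinct points $x_1,\dots,x_n$. The matrix $H=(f_j(x_i))$ has rank $p\ge0$. The space of contrasts $\mathcal C=\operatorname{Ker}H^\top$ has dimension $m=n-p$. On matrices, $\|\cdot\|$ is the Frobenius norm.

Put $u=\log\theta$ and $s=\nu+r/2$. We identify $\xi\in\mathbb R^n$ with the measure $\sum\xi_i\delta_{x_i}$, whose Fourier transform is $\hat\xi$. Define the quadratic forms
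$$\Sigma_u(\xi)=\sum_{i,j}\xi_i\xi_jK(e^{-u}\|x_i-x_j\|),\qquad G_u(\xi)=e^{2\nu u}\Sigma_u(\xi)=c_{\nu,r}\int\frac{|\hat\xi(\omega)|^2\,d\omega}{(e^{-2u}+\|\omega\|^2)^{s}}.\tag{2.1}$$
With $\dot G_u=\partial_uG_u$, differentiation under the integral gives
$$0\le\dot G_u\le2sG_u,\qquad|\partial_u^kG_u|\le C_k\dot G_u\quad(k\ge1).\tag{2.2}$$
The first pair of inequalities appears in Muré (2021). By (2.2), $G_u$ and $\dot G_u$ change by bounded factors when $u$ changes by at most 1.

The eigenvalues of a form *relative to* a positive definite form $F$ are those of its matrix in an $F$-orthonormal basis. Let $B_u$ be the matrix of $\dot G_u$ in a $G_u$-orthonormal basis of $\mathcal C$, and set
$$I(u)=\tfrac12\Big[\operatorname{Tr}B_u^2-\tfrac1m(\operatorname{Tr}B_u)^2\Big].$$
This is the Fisher information that the contrasts carry on $u$ when $\sigma^2$ is unknown.

The data are generated by the model, with correlation length $\theta_0=e^{u_0}$ and arbitrary $\beta$ and $\sigma^2$. We write $P_0$ and $E_0$ for their law and expectation, and $I_0=I(u_0)$.

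Fix a $G_{u_0}$-orthonormal basis of $\mathcal C$. Let $M(u)$ be the matrix of $G_u$ in this basis, rescaled to have determinant 1. Let $z\in\mathbb R^m$ be the corresponding contrasts of $y$, rescaled to be standard normal under $P_0$, and let $w=z/\|z\|$. The next statement is Propositions 2.1 and 2.2 of Muré (2021) in this notation.

**Proposition 2.1.** *The reference prior is $d\beta\,\sigma^{-2}d\sigma^2\,\pi(du)$, with $\pi(du)=\sqrt{I(u)}\,du$. After $\beta$ and $\sigma^2$ are integrated out, the likelihood is proportional to*
$$L_u=\big(w^\top M(u)^{-1}w\big)^{-m/2}.$$

We keep this normalization of $\pi$ and denote the posterior by $\Pi(\cdot\mid y)$. Note that $L_u$ is the density of $w$ under the parameter $u$, with respect to its uniform law under $P_0$. The family $\mathcal N(0,M(u))$ has Fisher information $I(u)$, and passing to the direction $w$ cannot increase it. Hence
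$$E_0\big(\partial_u\sqrt{L_u}\big)^2\le I(u)/4.\tag{2.3}$$

## 3. Scope of the classical argument

For $n$ independent observations from a regular one-parameter family, Welch and Peers (1963) showed that Jeffreys' prior gives one-sided credible bounds with coverage error $O(1/n)$. By Proposition 2.1, our problem also has one parameter. Their argument nevertheless needs three properties that are not evident here:

1. The information must diverge.
2. Higher derivatives of the log-likelihood must be controlled by the information.
3. Distant parameter values must have negligible posterior mass.

The first property fails under infill sampling when $r\le3$. The second could fail because a change of $\theta$ is almost confounded with a change of $\sigma^2$. The third is a quantitative form of propriety, for a prior that depends on the design and often has infinite mass. The known propriety proofs fix the design, so they give no such bound.

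We establish the last two properties under one condition. Call a set *$t$-separated* if its points are at mutual distance at least $t$. Let $N(t)$ be the largest size of a $t$-separated subset of the design. The *median spacing* $h$ is the largest $t$ with $N(t)\ge n/2$. Fix any $\Delta\ge1$.

**Assumption (A).** $\theta_0\ge h/\Delta$ and $n\ge n_0$.

**Throughout, $n_0$ and all positive constants $c,C$ depend only on $(\nu,r,p,\Delta)$.** The same holds for the constants implied by $O(\cdot)$ and $\asymp$.

The condition on $\theta_0$ only excludes designs in which half of the points are many correlation lengths away from one another. It requires no minimal separation, space filling or bounded domain. On a fixed bounded domain $h\to0$ as $n\to\infty$, so (A) eventually holds for every sequence of designs.

**Proposition 3.1.** *Under (A), $I_0\asymp\|B_{u_0}\|^2$. Moreover, for every $t\le\theta_0$,*
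$$c\,(t/\theta_0)^4\,(N(t)-p)\le I_0\le Cn.$$

The proof is in Appendix A.1. Taking $t=\theta_0$ shows that $1+I_0$ is at least of the order of the number of cells of size $\theta_0$ occupied by the design. On an expanding grid, $I_0\asymp n$. On a fine grid in a fixed cube, the lower bound diverges when $r\ge5$, in agreement with Anderes (2010).

## 4. Coverage of the reference posterior distribution

For $u<u'$, let $\lambda_1\ge\dots\ge\lambda_m\ge0$ be the logarithms of the eigenvalues of $G_{u'}$ relative to $G_u$ on $\mathcal C$. With $\psi(x)=\log\cosh(x/2)$, define
$$\Psi(u,u')=\Psi(u',u)=\min_{v\in\mathbb R}\sum_{i=1}^m\psi(\lambda_i-v),\qquad\Psi_0(u)=\Psi(u_0,u).$$
This measures how well two correlation lengths can be told apart when the variance is free. The following comparison with the reference prior underlies all our results. We write $d(u,u')$ for the $\pi$-mass of the interval between $u$ and $u'$.

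**Proposition 4.1.** *Under (A):*

1. *For all $u$, $\Psi_0(u)\ge cI_0\min(1,|u-u_0|)^2$.*
2. *If $\Psi_0(u)\le cn$, then $d(u_0,u)\le C(1+\Psi_0(u))$.*
3. *For every $D\ge0$, the set $\{\Psi_0\le D\}$ is covered by $C(1+D)^4$ intervals of $\pi$-mass at most 1.*

The proof is in Appendix A.1. It leads to a uniform version of propriety, proved in Appendix A.2.

**Lemma 4.2.** *Let $J_D=\int_{\{\Psi_0\ge D\}}L_u\,\pi(du)$. Under (A), $E_0\sqrt{J_D}\le Ce^{-D/7}$ for all $D\ge0$. In particular, the posterior is almost surely proper.*

The posterior $\alpha$-quantile of $\theta$ lies above $\theta_0$ exactly when $\Pi(\theta\le\theta_0\mid y)\le\alpha$. Exact coverage therefore means that this posterior probability is uniformly distributed under $P_0$.

**Theorem 4.3.** *Under (A),*
$$\sup_{0<\alpha<1}\Big|P_0\big\{\Pi(\theta\le\theta_0\mid y)\le\alpha\big\}-\alpha\Big|\le\frac C{I_0}.$$
*More generally, let $\Pi_g$ be the posterior for the prior $e^{g(u)}\pi(du)$, where $|g|,|g'|,|g''|\le\Delta$. With $\Phi$ the standard normal distribution function,*
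$$\sup_{0<\alpha<1}\Big|P_0\big\{\Pi_g(\theta\le\theta_0\mid y)\le\alpha\big\}-\Phi\Big(\Phi^{-1}(\alpha)+\frac{g'(u_0)}{\sqrt{I_0}}\Big)\Big|\le\frac C{I_0}.$$

The proof is in Appendix A.3.

**Remark 1.** On an expanding grid, the error of the reference posterior is $O(1/n)$. A tilt with $g'(u_0)\ne0$ gives an error of exact order $n^{-1/2}$. If the design densely fills a cube of side $b\ge\theta_0$, the error of the reference posterior is $O((\theta_0/b)^r)$, uniformly in $n$. This includes $r\le3$.

The next theorem controls small tail probabilities without requiring $I_0$ to be large.

**Theorem 4.4.** *Let $Q$ be the correlation length $\theta$, a trend coefficient $\beta_j$, or the value $Y(x_*)$ at any point outside the design. Let $q_\alpha(y)$ be its posterior $\alpha$-quantile. Under (A), for all $\alpha\le1/10$,*
$$P_0\big\{Q\notin[q_\alpha(y),q_{1-\alpha}(y)]\big\}\le\frac{C\,\alpha\log^5(1/\alpha)}{\min(1,\sqrt{I_0})}.$$

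The proof is in Appendix A.4. By Proposition 3.1, the denominator is bounded below as soon as the design contains $p+1$ points that are $\theta_0/\Delta$-separated.

**Remark 2.** No fixed proper prior $\mu$ on $\theta$ satisfies this bound. Multiply a given design and $\theta_0$ by $t\to\infty$, keeping $H$. This preserves (A), $I_0$ and the law of $w$. The integral of the likelihood ratio over $\theta\ge t\theta_0$ has expectation $\mu([t\theta_0,\infty))\to0$. The full integral stays away from zero by Fatou's lemma, because $L_u$ has a positive limit as $u\to-\infty$. So every upper credible bound fails with probability tending to one.

Two further consequences are proved in Appendix A.5.

**Proposition 4.5.**

1. *Under (A), for all $x>0$,*
$$E_0\,\Pi\{d(u_0,u)>x\mid y\}\le Ce^{-c\min(x,n)}/\min(1,\sqrt{I_0}).$$
2. *Let $n\ge n_0$, and let $\Theta\subset[\log(h/\Delta),\infty)$ be an interval with $0<\pi(\Theta)<\infty$. Among all probability measures on $\Theta$, the normalized restriction of $\pi$ maximizes the mutual information between $u$ and $w$, up to an additive constant $C$.*

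The first assertion shows that coverage is not obtained by making the intervals needlessly wide. Indeed, by (2.3), no test based on $w$ can separate $u$ from $u_0$ when $d(u_0,u)$ is small. The second shows that the prior nearly achieves, in finite samples, the information maximization by which Bernardo (1979) defined reference priors. Clarke and Barron (1994) proved the asymptotic version for independent data.

## 5. Conclusion

For Matérn kernels, the reference posterior gives frequentist guarantees that are uniform over design sets. Its coverage error for the correlation length is at most of the order of the inverse information. When the information is of constant order, its tail probabilities understate the true error probabilities by at most a constant times a power of a logarithm.

The results have limits. The constants are not computed, the model is assumed to be correct, and intervals for $\sigma^2$ are not treated. The proof uses the polynomial decay of the Matérn spectral density, so it does not cover Squared Exponential or Rational Quadratic kernels. Nugget effects, anisotropy and unknown smoothness introduce further nuisance parameters. Jeffreys' rule is not second-order matching in general in that case, so Theorem 4.4 is the more likely of the two theorems to extend.

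## Appendix A. Proofs

We use the Courant–Fischer principle and eigenvalue interlacing without further comment. The convex function $\psi$ satisfies
$$\psi(2x)\le4\psi(x),\qquad\psi(x+x')\le2\psi(x)+2\psi(x'),\qquad\psi(x)\asymp\min(x^2,|x|).$$
A volume comparison gives
$$N(t)\le(2k+1)^rN(kt)\qquad(k\ge1).\tag{A.1}$$

### A.1. Proof of Propositions 3.1 and 4.1

For $u<u'$, put $\delta=\min(1,u'-u)$ and $S(u,u')=\lambda_1-\lambda_m$. The quantity $S$ is the oscillation of $\log(G_{u'}/G_u)$ over nonzero contrasts. It therefore extends symmetrically and satisfies the triangle inequality. Also
$$S\le C(1+\Psi),\qquad\Psi\le CnS,\qquad I(v)\le\|B_v\|^2\le Cn.$$

Let $C_1$ and $c_1$ be the constants of Lemmas B.1 and B.2. Let $\vartheta\ge h$ be the largest $t$ with $N(t)\ge c_1n/(2C_1)$. The space $\mathcal V_{2\vartheta}$ of Lemma B.1 then has codimension at most $c_1n/2$. Set
$$u_1=\log(h/\Delta),\qquad u_2=\log(\Lambda\vartheta),$$
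where the constant $\Lambda\ge2$ is chosen large in Steps 1 and 2. By (A.1), $N(e\Lambda\vartheta)\ge cn$. The threshold $n_0$ is chosen last.

**Step 1: $u\le u_2$ and $u'\ge u_1$.** We show that
$$\Psi(u,u')\ge cn\delta^2.\tag{A.2}$$
Apply Lemma B.2 to $u$ and $u''=\min(u',u_2+1)$. It provides a number $\ell\ge\delta$ and two subspaces. Writing $A=2\nu(u''-u)$:

- on $\mathcal E_-$, of dimension at least $c_1n$, we have $\log(G_{u''}/G_u)\le A-2c_1\ell$;
- on $\mathcal E_+$, of dimension at least $cn$, we have $\log(G_{u''}/G_u)\ge A-c_1\ell$.

Suppose $u''<u'$, in which case $\ell\ge1$. Replacing $u''$ by $u'$ preserves the second bound, since $G$ increases. On $\mathcal E_-\cap\mathcal V_{2\vartheta}$, Lemma B.1(i) shows that it adds at most $C\Lambda^{-2}$ to the first bound. For large $\Lambda$ this is at most $c_1\ell/2$.

Intersecting with $\mathcal C$ loses at most $p$ dimensions. So in all cases, $cn$ of the $\lambda_i$ exceed $cn$ others by at least $c_1\ell/2$. This proves (A.2).

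If $u_1\le u<u'\le u_2$, then $\ell=u'-u$, so we also obtain
$$d(u,u')\le C\sqrt n\,(u'-u)\le C\sqrt n\,S(u,u').\tag{A.3}$$

**Step 2: $u_2\le u<u'$.** We show that
$$\Psi(u,u')\ge c\delta^2\max(\|B_u\|,\|B_{u'}\|)^2,\qquad d(u,u')\le C(1+\Psi(u,u')).\tag{A.4}$$
By Lemma B.1(i), at least $m/2$ of the $\lambda_i$ are at most
$$\lambda_*:=C\int_u^{u'}(2\vartheta e^{-v})^2dv.$$
By Lemma B.1(ii), at least $N(\Lambda\vartheta)-p\ge cn$ of them are at least $c\int_u^{u'}(\Lambda\vartheta e^{-v})^2dv$. The constants in front of these two integrals do not depend on $\Lambda$. For large $\Lambda$, the second quantity is therefore at least $3\lambda_*$.

Every $v\ge0$ is thus at distance at least $v/2$ from $cn$ of the $\lambda_i$: use the first group if $v\ge2\lambda_*$, and the second otherwise. For the minimizer $v\ge0$ in the definition of $\Psi$, this gives $m\psi(v)\le C\Psi$. Hence
$$\sum_i\psi(\lambda_i)\le C\Psi(u,u').\tag{A.5}$$
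By (2.2), $G_{u'}/G_u\ge1+c\delta\,\dot G_v/G_v$ for both $v=u$ and $v=u'$. So $\lambda_i$ is at least $c\delta$ times the $i$-th eigenvalue of $B_v$. Together with (A.5), this proves the first part of (A.4).

If $u'-u\le1$, the second part follows from $d(u,u')\le C\delta\|B_u\|$. Assume now that $u'-u>1$. Let $\mathcal V=\mathcal V_{e^u}\cap\mathcal C$, of codimension $k$ in $\mathcal C$. Parts (i) and (ii) of Lemma B.1 give
$$k\le CN(e^u)\le C(p+\|B_u\|^2)\le C(1+\Psi).$$
For $v\in[u,u']$, write $B_v$ in a $G_v$-orthonormal basis adapted to $\mathcal V$. Let $B_v'$ be its diagonal block on $\mathcal V$, and $B_v''$ the other diagonal block. Since $B_v$ is positive semi-definite,
$$\|B_v\|\le\|B'_v\|+\|B_v''\|\le\|B_v'\|+\operatorname{Tr}B_v-\operatorname{Tr}B'_v.$$
Lemma B.1(i) and $G_v\ge G_u$ give $\|B_v'\|\le Ce^{-2(v-u)}\|B_u\|$. The two traces are the derivatives of $\log\det G_v$ on $\mathcal C$ and on $\mathcal V$. By interlacing, the integral of their difference is at most $\lambda_1+\dots+\lambda_k$. Therefore
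$$d(u,u')\le C\|B_u\|+Ck+C\sum_i\psi(\lambda_i)\le C(1+\Psi).$$

**Step 3: the half-line $(-\infty,u_1]$.** We cut it into at most $n^2$ intervals, within each of which
$$d(u,u')\le C\sqrt n\,(1+S(u,u')).\tag{A.6}$$
Cut at the points $\log\|x_i-x_j\|\pm\log R$, with $R$ from Lemma B.1(iii). On a piece of length at most $2\log R$, (A.6) is immediate.

On any other piece, each distance $\|x_i-x_j\|$ is either at most $\theta/R$ throughout, or at least $R\theta$ throughout. The design thus splits into fixed, well separated clusters. Choose a point in each cluster. Write $\xi=\xi^\circ+\xi'$, where $\xi^\circ$ places the total weight of each cluster on its chosen point. We claim that for $v\le v'$ in the piece, with $\gamma=\min(\nu,1)$,
$$\Sigma_v(\xi)\asymp\|\xi^\circ\|^2+\Sigma_v(\xi'),\qquad\Sigma_{v'}(\xi')\le Ce^{-\gamma(v'-v)}\Sigma_v(\xi').\tag{A.7}$$

By Lemma B.1(iii), it suffices to treat one cluster. After rescaling, $v=0$ and the cluster lies in the unit ball. Let $\zeta$ be a smooth cutoff equal to 1 on this ball. By (2.1) and Cauchy–Schwarz, every smooth $\phi$ satisfies
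$$\Big|\int\phi\,d\xi\Big|\le C\|\zeta\phi\|_{H^s}\Sigma_0(\xi)^{1/2}.$$
Taking $\phi=1$ bounds the total weight, which gives the first claim.

Taking $\phi(x)=e^{i\omega\cdot x}-1$ gives $|\hat\xi'(\omega)|^2\le C\|\omega\|^\gamma\Sigma_0(\xi')$ for $\|\omega\|\le1$. With $t=e^{v'}\ge1$, the spectral weight of $\Sigma_{v'}$ is proportional to $t^r(1+t^2\|\omega\|^2)^{-s}$. So these frequencies contribute at most $Ct^{-\gamma}\Sigma_0(\xi')$ to $\Sigma_{v'}(\xi')$. For $\|\omega\|>1$, the weight is at most $Ct^{-2\nu}(1+\|\omega\|^2)^{-s}$. This proves (A.7).

Now let $u\le v\le u'$ lie in the piece, and write $S=S(u,u')$. Since $N(h)>p$, some nonzero contrast is supported on an $h$-separated set. For this contrast $\Sigma_u\asymp\Sigma_{u'}$, by Lemma B.1(ii). Hence $\Sigma_u\le Ce^S\Sigma_{u'}$ on all of $\mathcal C$. Also $\Sigma_{u'}\le C\Sigma_v$, by (A.7). Using (A.7) once more, we get
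$$\Sigma_v(\xi')\le C\min\big(1,e^{S-\gamma(v-u)}\big)\Sigma_v(\xi)\qquad(\xi\in\mathcal C).$$

The chosen points are $e^{u'}$-separated and $K'$ decays exponentially. Summing off-diagonal entries gives $|\partial_v\Sigma_v(\xi^\circ)|\le Ce^{-(u'-v)}\|\xi^\circ\|^2$. By (2.2), the bilinear form $\partial_v\Sigma_v$ has norm at most $2s$ relative to $\Sigma_v$. So for every nonzero contrast,
$$|\partial_v\log\Sigma_v(\xi)|\le Ce^{-(u'-v)}+C\min\big(1,e^{S-\gamma(v-u)}\big)^{1/2}.$$
The right side, multiplied by $\sqrt n$, bounds $\sqrt{I(v)}$. Integrating it gives (A.6).

**Step 4: conclusion.** As $u'\downarrow u_0$, we have $\Psi(u_0,u')/(u'-u_0)^2\to I_0/4$. So (A.2) or (A.4) gives $I_0\ge c\|B_{u_0}\|^2$. With Lemma B.1(ii), this proves Proposition 3.1.

Since $u_0\ge u_1$, every pair $\{u_0,u\}$ falls under Step 1 or Step 2. This gives assertion 1 of Proposition 4.1.

In the case of Step 1, $\Psi_0(u)\le cn$ with $c$ small forces $|u-u_0|<1$. Then $d\le C\sqrt n\,\delta\le C\sqrt{\Psi_0}$. Together with (A.4), this gives assertion 2, and hence assertion 3 for $D\le cn$.

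Let $D>cn$. By (A.3), (A.4) and (A.6), the real line splits into at most $n^2+2$ intervals on which $d\le Cn(1+S)$. Any two points of $\{\Psi_0\le D\}$ satisfy $S\le C(1+D)$. So $Cn^3(1+D)\le C(1+D)^4$ intervals of mass at most 1 suffice. ∎

We record a consequence. For $|u-u_0|\le1$ and $1\le k\le5$,
$$\|\partial_u^kM(u)^{\pm1}\|\le C\sqrt{I_0},\qquad\|\partial_u^kM(u)^{\pm1}\|_{\rm op}\le C,\qquad|I'(u)|+|I''(u)|\le CI_0.\tag{A.8}$$
Indeed, before the determinant is normalized, the derivatives of the matrix lie between $-CB_{u_0}$ and $CB_{u_0}$, by (2.2). The derivatives of the normalizing factor are then $O(\|B_{u_0}\|/\sqrt m)$. It remains to use Proposition 3.1 and $I=\frac12\operatorname{Tr}[(M^{-1}M')^2]$.

### A.2. Proof of Lemma 4.2

We bound Hellinger affinities and then control oscillations, in the manner of Ibragimov and Has'minskii (1981).

The quantity $x^{-m/4}$ is proportional to $\int_{\mathbb R}\exp(mv/4-e^vx/2)\,dv$. Apply this to $x=z^\top M(u)^{-1}z$ and to $x=\|z\|^2$. Since $w$ and $\|z\|$ are independent,
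$$E_0\sqrt{L_u}=\frac{\int e^{-F(v)/2}\,dv}{\int e^{-m\psi(v)/2}\,dv},\qquad F(v)=\sum_i\psi(\lambda_i-v),$$
where the $\lambda_i$ are those of the pair $\{u_0,u\}$.

If $v_*$ minimizes $F$, then $m\psi(v-v_*)\le2F(v)+2F(v_*)\le4F(v)$. So
$$F(v)/2\ge\Psi_0(u)/4+m\psi(v-v_*)/16.$$
The integrals of $e^{-m\psi/16}$ and $e^{-m\psi/2}$ are both of order $m^{-1/2}$. Therefore $E_0\sqrt{L_u}\le Ce^{-\Psi_0(u)/4}$.

Let $A$ be an interval with $\pi(A)\le1$. Divide it into at most $2/\eta$ cells of mass at most $\eta=e^{-D/6}$. In each cell that meets $\{\Psi_0\ge D\}$, choose a point $v_j$ of the intersection. On that cell, $\sqrt{L_u}\le\sqrt{L_{v_j}}+\zeta_j$, where $\zeta_j$ is the integral of $|\partial_u\sqrt{L_u}|$ over the cell. By (2.3), $E_0\zeta_j^2\le\eta^2/4$. Hence
$$E_0\Big(\int_{A\cap\{\Psi_0\ge D\}}L_u\,d\pi\Big)^{1/2}\le\sqrt\eta\sum_jE_0\sqrt{L_{v_j}}+\Big(\eta\sum_jE_0\zeta_j^2\Big)^{1/2}\le Ce^{-D/6}.$$
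Cover each set $\{D+k\le\Psi_0<D+k+1\}$ using Proposition 4.1(3). Since the square root is subadditive,
$$E_0\sqrt{J_D}\le C\sum_{k\ge0}(D+k+2)^4e^{-(D+k)/6}\le Ce^{-D/7}.\qquad∎$$

### A.3. Proof of Theorem 4.3

Put $\varepsilon=I_0^{-1/2}$. We may assume that $\varepsilon$ is small, since otherwise the bounds are trivial. We may also take $u_0=0$ and $g(0)=0$. Set $\mu=\varepsilon g'(0)$, and note that $m^{-1/2}\le C\varepsilon$. The cancellation in Step 3 below is that of Welch and Peers (1963).

**Step 1: traces.** Let $X(u)=\mathrm{Id}-M(u)^{-1}$, $X_k=X^{(k)}(0)$ and $q(u)=z^\top X(u)z$. Then
$$\log L_u=-\frac m2\log\big(1-q(u)/\|z\|^2\big).$$
Since $\det M=1$, we have $\operatorname{Tr}X'=\operatorname{Tr}[(\mathrm{Id}-M)X']$. By (A.8), $\operatorname{Tr}X^{(k)}(u)=O(I_0)$ for $|u|\le1$ and $k\le4$.

Define $a=\varepsilon^3\operatorname{Tr}X_1^3$ and $b=\varepsilon^3\operatorname{Tr}X_1X_2$. Both are $O(\varepsilon)$. Expanding the identities $\log\det(\mathrm{Id}-X)=0$ and $I=\frac12\operatorname{Tr}[((\mathrm{Id}-X)^{-1}X')^2]$ at $u=0$ gives
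$$\operatorname{Tr}X_1=0,\quad\operatorname{Tr}X_2=-\operatorname{Tr}X_1^2=-2I_0,\quad\varepsilon^3\operatorname{Tr}X_3=-3b-2a,\quad\varepsilon^3I'(0)=a+b.\tag{A.9}$$

Introduce the centered quadratic forms
$$Z=\tfrac\varepsilon2\,q'(0),\qquad V=\tfrac{\varepsilon^2}2\big(q''(0)-\operatorname{Tr}X_2\big),\qquad\chi=\|z\|^2/m-1.$$
They satisfy $E_0Z^2=1$, $E_0Z^3=a$, $E_0ZV=b/2$ and $E_0Z\chi=0$. The $L^2$ norms of $V$ and $\chi$ are $O(\varepsilon)$, as is the operator norm of the matrix of $Z$.

Remainders will be bounded in terms of
$$\Gamma=1+Z^2+m\chi^2+\varepsilon^2\sum_{k=2}^5\int_{-1}^1\big(q^{(k)}(u)-\operatorname{Tr}X^{(k)}(u)\big)^2du.$$
This is a positive polynomial of degree 4 in $z$, and $E_0\Gamma\le C$ by (A.8). By hypercontractivity, each of its moments is bounded. Sobolev's inequality gives
$$\varepsilon\sup_{|u|\le1}|q^{(k)}(u)-\operatorname{Tr}X^{(k)}(u)|\le C\sqrt\Gamma\qquad(k=2,3,4).$$

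**Step 2: expansion of the posterior.** Write $u=\varepsilon x$ and $\rho=4\varepsilon^{-1/20}$. We work on the event
$$\Gamma\le\rho/4,\qquad\int_{|x|>\rho}L_ue^{g(u)}\,\pi(du)\le\varepsilon^3.$$
By Proposition 4.1(1), $|x|>\rho$ implies $\Psi_0\ge c\rho^2$. So this event has probability $1-O(\varepsilon^2)$, by Lemma 4.2 and Markov's inequality.

Let $|x|\le\rho$, and let $\mathcal R$ denote any term that is $O(\varepsilon^2(\Gamma+|x|)^6)$. Taylor's formula and (A.9) give
$$\tfrac12q(\varepsilon x)=Zx-\tfrac12x^2+\tfrac12Vx^2-\tfrac{3b+2a}{12}x^3+\mathcal R,$$
$$\log L_{\varepsilon x}=\tfrac12q(\varepsilon x)(1-\chi)+\mathcal R,\qquad g(\varepsilon x)+\tfrac12\log\frac{I(\varepsilon x)}{I_0}=\Big(\mu+\frac{a+b}2\Big)x+\mathcal R.$$
The measure $L_ue^{g(u)}\pi(du)$ therefore has density $e^{Zx-x^2/2}(1+\kappa(x)+\mathcal R)$ in $x$. Here $\kappa(x)=\kappa_1x+\kappa_2x^2+\kappa_3x^3$, with
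$$\kappa_1=\mu+\frac{a+b}2-Z\chi,\qquad\kappa_2=\frac{V+\chi}2,\qquad\kappa_3=-\frac{3b+2a}{12}.$$

Let $E_\pm$ denote expectation under $\mathcal N(Z,1)$ conditioned on $\pm x>0$. We use three facts:

- $E_\pm|x|^k\le C_k\Gamma^k$;
- each half-line integral of $e^{Zx-x^2/2}$ is at least $c/\Gamma$;
- since $|Z|\le\rho/4$, the range $|x|>\rho$ contributes $O(\varepsilon^3)$ to the integrals of $e^{Zx-x^2/2}(1+\kappa)$.

They show that
$$\log\frac{\Pi_g(u>0\mid y)}{\Pi_g(u\le0\mid y)}=\mathcal L(Z)+E_+\kappa-E_-\kappa+O(\varepsilon^2\Gamma^6),\qquad\mathcal L(t)=\log\frac{\Phi(t)}{\Phi(-t)}.$$
Under $\mathcal N(Z,1)$, the covariances of $\mathbf 1_{x>0}$ with $x$, $x^2$ and $x^3$ equal $\Phi'(Z)$ times $1$, $Z$ and $Z^2+2$ respectively. Hence
$$E_+\kappa-E_-\kappa=\mathcal L'(Z)\big[\kappa_1+\kappa_2Z+\kappa_3(Z^2+2)\big].$$

**Step 3: cancellation.** The function $\mathcal L'$ is bounded below by a positive constant, and $\mathcal L''$ is bounded. So $T=\Phi^{-1}(\Pi_g(u>0\mid y))$ equals $Z+\kappa_1+\kappa_2Z+\kappa_3(Z^2+2)+O(\varepsilon^2\Gamma^6)$. Substituting the coefficients gives
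$$T-\mu=Z-\frac a6(Z^2-1)+Z\tilde V+O(\varepsilon^2\Gamma^6),\qquad\tilde V=\frac12\Big(V-\chi-\frac b2Z\Big).$$
The quadratic form $\tilde V$ is uncorrelated with $Z$. On our event, $T-\mu$ lies between the two polynomials obtained by replacing the remainder with $\pm C\varepsilon^2\Gamma^6$. Lemma B.3 applies to both, so
$$\sup_t|P_0(T-\mu\le t)-\Phi(t)|\le C\varepsilon^2.$$
Finally, $\Pi_g(u\le0\mid y)\le\alpha$ is equivalent to $T\ge-\Phi^{-1}(\alpha)$. ∎

### A.4. Proof of Theorem 4.4

We bound the probability that $U\le\alpha$, where $U$ is the posterior distribution function of $Q$ evaluated at its true value. The other tail is treated in the same way, with the interval $A$ below placed to the right of $u_0$.

**Step 1: reduction.** Suppose $Q\ne\theta$. Subtract from $Q$ a fixed linear unbiased predictor, and rescale the difference by the factor used for $z$. The result $z_*$ is the integral of $Y-f$ against a finitely supported measure $\xi_*\notin\mathcal C$.

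Under the flat prior on $\beta$, the posterior law of $z_*$ given $(\sigma^2,u)$ is its conditional law given $z$. Let $\tau=z_*/\|z\|$, and let $M_+$ be the covariance matrix of $(z,z_*)$ under $u$, up to scale. After integration against $d\sigma^2/\sigma^2$, the posterior density of $\tau$ given $u$ is proportional to
$$\big((w,\tau)^\top M_+^{-1}(w,\tau)\big)^{-(m+1)/2}.$$
In polar coordinates, one sees that this is also the sampling density of $\tau$ given $w$.

Let $P_u$ be the law of $(w,\tau)$ under $u$, and let $\mathcal C_+=\mathcal C\oplus\mathbb R\xi_*$. If $Q=\theta$, omit $\tau$ and put $\mathcal C_+=\mathcal C$.

**Step 2: change of measure.** For $k\ge2$, let $A=[u_0-\eta,u_0]$, where $\eta=c/(k\sqrt{1+I_0})$ and $c$ is small. By (A.8),
$$\pi(A)\ge c\min(1,\sqrt{I_0})/k.$$
For $u\in A$, let $l_i$ be the logarithms of the eigenvalues of $G_u$ relative to $G_{u_0}$ on $\mathcal C_+$. By (2.2), interlacing and Proposition 3.1,
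$$\sum_il_i^2\le C\eta^2(1+I_0)\le(4k)^{-2}.$$
The corresponding Gaussian densities $p_{u_0}$ and $p_u$ therefore satisfy
$$\int p_{u_0}^kp_u^{1-k}=\prod_ie^{(k-1)l_i/2}\big(k-(k-1)e^{-l_i}\big)^{-1/2}\le\exp\Big(Ck^2\sum_il_i^2\Big)\le C.$$
Let $P_A=\pi(A)^{-1}\int_AP_u\,d\pi$. By the inequalities of Hölder and Jensen, every event $\mathcal A$ determined by $(w,\tau)$ satisfies
$$P_0(\mathcal A)\le C\,P_A(\mathcal A)^{1-1/k}.\tag{A.10}$$

**Step 3: the bound.** Take $k=\log(1/\alpha)$ and $D=7k$. Put
$$m_A=\int_AL_u\,d\pi,\qquad m_D=\int_{\{\Psi_0<D\}}L_u\,d\pi.$$
If $Q=\theta$, let $F=1$. Otherwise, let $F$ be the conditional distribution function of $\tau$ given $w$ under $P_A$, evaluated at $\tau$. In both cases $P_A(F\le t\mid w)\le t$ for all $t\ge0$. Restricting the posterior integral to $A$ gives
$$U\ge\frac{m_AF}{m_D+J_D}.$$
So $U\le\alpha$ implies either $J_D>1$ or the event $\mathcal A=\{m_AF\le\alpha(m_D+1)\}$.

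By Lemma 4.2, $P_0(J_D>1)\le C\alpha$. Under $P_A$, the density of $w$ is $m_A/\pi(A)$. Since $E_0m_D=\pi\{\Psi_0<D\}$, Proposition 4.1(3) gives
$$P_A(\mathcal A)\le\frac{\alpha\,E_0(m_D+1)}{\pi(A)}\le\frac{C\alpha k^5}{\min(1,\sqrt{I_0})}.$$
Now apply (A.10), and note that $\alpha^{-1/k}=e$. ∎

### A.5. Proof of Proposition 4.5

By Proposition 4.1(2), $d(u_0,u)>x$ implies $\Psi_0(u)\ge D:=\max(0,c\min(x,n)-1)$. Take $A$ as in Appendix A.4, with $k=2$. By (A.10) and Lemma 4.2,
$$P_0(m_A\le e^{-D/14})\le C\big(e^{-D/14}/\pi(A)\big)^{1/2},\qquad P_0(J_D>e^{-D/7})\le Ce^{-D/14}.$$
Outside these two events, the posterior mass of $\{\Psi_0\ge D\}$ is at most $J_D/m_A\le e^{-D/14}$. This proves assertion 1.

For assertion 2, let $\bar P$ be the marginal law of $w$ under the normalized restriction of $\pi$. For $u_0\in\Theta$, let
$$\mathcal D(u_0)=\mathrm{KL}(P_{u_0}\,\|\,\bar P)=\log\pi(\Theta)-E_0\log\int_\Theta L_u\,d\pi.$$
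This is nonnegative. By Jensen's inequality and Lemma 4.2, it is also at least $\log\pi(\Theta)-C$.

For an upper bound, restrict the integral to a subinterval that contains $u_0$ and has mass $\min(1,\pi(\Theta))$. The affine-invariant distance between positive definite matrices is at most the length of any path joining them (Bhatia, 2007, Chapter 6). On the subinterval, this gives $\|\log M(u)\|\le\sqrt2\,d(u_0,u)\le\sqrt2$, hence $\mathrm{KL}(P_{u_0}\|P_u)\le C$. Jensen's inequality then yields $\mathcal D(u_0)\le\max(0,\log\pi(\Theta))+C$.

So $\mathcal D$ varies by at most $C$ on $\Theta$. The mutual information equals the average of $\mathcal D$ for the restricted reference prior, and is at most $\sup\mathcal D$ for any other prior. ∎

## Appendix B. Auxiliary facts

### B.1. Matérn forms and the geometry of the design

Parts (i) and (ii) below are Jackson and Bernstein inequalities. Estimates like (ii) are known in scattered data approximation (Narcowich, Ward and Wendland, 2006).

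**Lemma B.1.** *The following statements hold for every finite design, with $\theta=e^u$ and with constants depending only on $\nu$ and $r$.*

*(i) There is $C_1\ge1$ such that, for each $t>0$, some subspace $\mathcal V_t\subset\mathbb R^n$ of codimension at most $C_1N(t)$ satisfies*
$$\dot G_u\le C(t/\theta)^2G_u,\qquad\dot G_v\le Ce^{-2(v-u)}\dot G_u\qquad\text{on }\mathcal V_t,\text{ whenever }\log t\le u\le v.$$

*(ii) If $\xi$ is supported on a $t$-separated set and $t\le\theta$, then $\dot G_u(\xi)\ge c(t/\theta)^2G_u(\xi)$. If the set is $\theta$-separated, then $\Sigma_u(\xi)\asymp\|\xi\|^2$.*

*(iii) If each ball of radius $\theta$ meets the supports of at most $5^r$ of the vectors $\xi_a$, then $\Sigma_u(\sum_a\xi_a)\le C\sum_a\Sigma_u(\xi_a)$. There is $R\ge3$ such that the two sides are comparable when the supports are at mutual distance at least $R\theta$.*

*Proof.* Take an orthonormal basis of compactly supported tensor wavelets with regularity greater than $s+1$. For $\tau\in2^{\mathbb Z}$, let $e_\tau$ be the sum of the squared wavelet coefficients of $\xi$ at scale $\tau$. Let $E_\tau$ be the same sum for the scaling functions, so that $E_\tau=\sum_{\tau'>\tau}e_{\tau'}$.

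For $k\in\{s,s+1\}$, the squared $H^{-k}$ norm of $\xi$ is equivalent to $E_1+\sum_{\tau\le1}\tau^{2k}e_\tau$ (Meyer, 1992, Chapter 2). After a dyadic rescaling, (2.1) therefore gives
$$G_u(\xi)\asymp\sum_\tau\min(\tau,\theta)^{2s}e_\tau,\qquad\dot G_u(\xi)\asymp\theta^{-2}\sum_\tau\min(\tau,\theta)^{2s+2}e_\tau.\tag{B.1}$$

(i) Take a dyadic $\tau\in(t/2,t]$, and let $\mathcal V_t=\{E_\tau=0\}$. The design is covered by $N(t)$ balls of radius $t$. So it meets the supports of at most $C_1N(t)$ scaling functions at scale $\tau$, which bounds the codimension. On $\mathcal V_t$, only scales at most $t$ appear in (B.1). Both inequalities follow.

(iii) Take a dyadic $\tau\in(\theta/2,\theta]$. By (B.1),
$$G_u\asymp\tau^{2s}E_\tau+\sum_{\tau'\le\tau}\tau'^{2s}e_{\tau'}.$$
This is a weighted sum of squares of integrals $\int\phi\,d\xi$, where each $\phi$ has a support of diameter less than $R\theta$, for some constant $R$. Under the first hypothesis, each such support meets a bounded number of the supports of the $\xi_a$, and Cauchy–Schwarz applies. Under the second, it meets at most one.

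(ii) Choose a dyadic $\tau\asymp t$, with $\tau\le t$, so small that no basis function at scale at most $\tau$ has two points of the set in its support. Then $e_{\tau'}\le C\tau'^{-r}\|\xi\|^2$ for $\tau'\le\tau$. The integer translates of the scaling function sum to 1 with bounded overlap, so $E_\tau\ge c\tau^{-r}\|\xi\|^2$.

In the first sum of (B.1), the scales at most $\tau$ thus contribute at most $C\tau^{2\nu}\|\xi\|^2$. The larger scales contribute at least $c\tau^{2\nu}\|\xi\|^2$, and so they carry a fixed fraction of the sum. Comparing the two sums of (B.1) on these scales gives the first claim. Taking $t=\theta$ gives $\Sigma_u(\xi)\ge c\|\xi\|^2$. The reverse bound follows from (iii). ∎

### B.2. A change of correlation length is not a change of variance

**Lemma B.2.** *There is $c_1\in(0,1/2]$, depending only on $(\nu,r,\Delta)$, with the following property. Let $u<u'$ with $u'\ge u_1=\log(h/\Delta)$, and put $\ell=u'-\max(u,u_1-1)$. Then:*

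- *$\Sigma_{u'}\le e^{-2c_1\ell}\Sigma_u$ on a subspace of $\mathbb R^n$ of dimension at least $c_1n$;*
- *$\Sigma_{u'}\ge e^{-c_1\ell}\Sigma_u$ on a subspace of dimension at least $cN(e^{u'})$.*

*Proof.* We begin with a counting principle. Let $F_1\ge t_0F_0$ be positive definite forms. Let $\xi_1,\dots,\xi_k$ be $F_0$-unit vectors such that $F_1(\xi_a)\le t_1$ and
$$F_0\Big(\sum_ab_a\xi_a\Big)\le C\sum_ab_a^2\qquad\text{for all }b\in\mathbb R^k.\tag{B.2}$$
For $t_2>t_1$, let $\mathcal E$ be spanned by the eigenvectors of $F_1$ relative to $F_0$ with eigenvalue at most $t_2$. Let $\mu_a$ be the squared $F_0$-norm of the projection of $\xi_a$ on $\mathcal E$. Then $t_1\ge\mu_at_0+(1-\mu_a)t_2$, while (B.2) gives $\sum_a\mu_a\le C\dim\mathcal E$. Thus
$$\dim\mathcal E\ge\frac kC\,\frac{t_2-t_1}{t_2-t_0}.\tag{B.3}$$

We apply this to the forms $\Sigma_u$ and $\Sigma_{u'}$, in either order. If $\ell\ge1$, we take $t_0=0$. If $\ell<1$, then $\ell=u'-u$, and (2.2) allows $t_0=e^{-2s\ell}$. In both cases, the last fraction in (B.3) is bounded below when $t_1=e^{a_1\ell}$ and $t_2=e^{a_2\ell}$ with constants $a_1<a_2$.

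*First subspace.* Let $\theta=e^u$. By (B.3), it suffices to find $cn$ unit vectors for $F_0=\Sigma_u$ that satisfy (B.2) and $\Sigma_{u'}(\xi_a)\le e^{-c\ell}$.

Consider two points at distance $\varrho\le2\max(\theta,h)$. The difference of their Dirac masses has variance $2(1-K(\varrho e^{-v}))$ under $\Sigma_v$, which decreases in $v$. The function $-tK'(t)/(1-K(t))$ is continuous and positive, and tends to $2\min(\nu,1)$ at 0. So it is bounded below on $(0,2e\Delta]$. The logarithmic derivative of the variance is therefore at most $-c$ on $[u'-\ell,u']$, and the normalized difference has the required decay.

Suppose $N(\theta)>3n/4$. In a largest $\theta$-separated set, take a maximal family of disjoint pairs at distance less than $2h$. The remaining points are $2h$-separated, so there are fewer than $n/2$ of them. This gives at least $n/8$ pairs, and (B.2) holds by Lemma B.1(iii).

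Suppose $N(\theta)\le3n/4$. Assign each design point to a nearest point of a maximal $\theta$-separated set. This forms at most $3n/4$ cells of radius at most $\theta$. The cells with at least two points then contain at least $n/4$ points in total. Let $\eta>0$ be a small constant.

If there are at least $\eta n$ such cells, take one pair in each. Again (B.2) holds by Lemma B.1(iii).

Otherwise, apply Lemma B.1(i) with $t=\theta/k_0$ to the points of these cells. Their packing number at this scale is at most $(2k_0+1)^r\eta n$. Choose the constant $k_0$ large, and then $\eta$ small. We obtain a subspace of dimension at least $n/8$ on which $\dot G_v\le\nu G_v$ for all $v\ge u$. On this subspace $\Sigma_{u'}\le e^{-\nu\ell}\Sigma_u$, and an orthonormal basis gives the required vectors.

*Second subspace.* Take $F_0=\Sigma_{u'}$ and $F_1=\Sigma_u$. Let the $\xi_a$ be the Dirac masses of a largest $e^{u'}$-separated set. They satisfy (B.2) by Lemma B.1(iii). Apply (B.3) with $t_1=1$ and $t_2=e^{c_1\ell}$. ∎

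### B.3. A normal approximation

We write $\|\cdot\|_2$ for the $L^2$ norm. For polynomials of bounded degree in a standard Gaussian vector, all $L^k$ norms with $k<\infty$ are equivalent, with constants independent of the dimension (Janson, 1997, Chapter 5). The proof below uses Gaussian integration by parts, as in Nourdin and Peccati (2012).

**Lemma B.3.** *Let $z$ be a standard Gaussian vector, and let $\varepsilon\le1$. Assume that:*

- *$Z=z^\top Az-\operatorname{Tr}A$ has variance 1, with $A$ symmetric and $\|A\|_{\rm op}\le C_0\varepsilon$;*
- *$V$ is a centered quadratic form in $z$, uncorrelated with $Z$, with $\|V\|_2\le C_0\varepsilon$;*
- *$W$ is a polynomial in $z$ of degree at most $C_0$, with $\|W\|_2\le C_0\varepsilon^2$.*

*Put $a=EZ^3$ and $F=Z-\frac a6(Z^2-1)+ZV+W$. Then $\sup_t|P(F\le t)-\Phi(t)|\le C\varepsilon^2$, where $C$ depends only on $C_0$.*

*Proof.* We have $a=8\operatorname{Tr}A^3=O(\varepsilon)$, so $\Xi=F-Z$ satisfies $\|\Xi\|_2=O(\varepsilon)$. For $v\in[0,1]$, put $F_v=Z+v\Xi$. The variable $\|\nabla Z\|^2/2=2z^\top A^2z$ has mean 1 and variance $O(\varepsilon^2)$. Hence $1-\|\nabla F_v\|^2/2$ has $L^2$ norm $O(\varepsilon)$.

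For any polynomial $G$ of bounded degree, integration by parts gives $E[Ge^{itF_v}]=E[\tilde Ge^{itF_v}]$, where
$$\tilde G=G\Big(1-\frac{\|\nabla F_v\|^2}2\Big)+\frac{G\,(z\cdot\nabla F_v-\operatorname{div}\nabla F_v)-\nabla G\cdot\nabla F_v}{2it}.$$
This is again a polynomial of bounded degree. The operators $\nabla$ and $z\cdot\nabla-\operatorname{div}\nabla$ are bounded in $L^2$ on such polynomials, uniformly in the dimension. So $\|\tilde G\|_2\le C(\varepsilon+|t|^{-1})\|G\|_2$.

For $1\le|t|\le\varepsilon^{-2}$, we have $\varepsilon+|t|^{-1}\le2|t|^{-1/2}$. Iterating gives, for every $k$,
$$|E[Ge^{itF_v}]|\le C_k(1+|t|)^{-k}\|G\|_2\qquad(|t|\le\varepsilon^{-2}).\tag{B.4}$$
Let $\mathcal O$ denote any function that is $O(\varepsilon^2(1+|t|)^{-k})$ on this range for every $k$. Put $\varphi(t)=Ee^{itZ}$. Taylor's formula in $v$ and (B.4) give
$$Ee^{itF}=\varphi(t)+itE[\Xi e^{itZ}]+t\,\mathcal O.\tag{B.5}$$

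For a centered quadratic form $Q=z^\top A_Qz-\operatorname{Tr}A_Q$ with $A_Q$ symmetric, integration by parts gives
$$E[Qe^{itZ}]=it\operatorname{Cov}(Q,Z)\varphi(t)+itE[Q^\sharp e^{itZ}].\tag{B.6}$$
Here $Q^\sharp$ is the centered version of $2z^\top A_QAz$, so $\|Q^\sharp\|_2\le C\varepsilon\|Q\|_2$.

Since $\operatorname{Cov}(Z^\sharp,Z)=a/2$, two applications of (B.6) give $\varphi'=-(t+iat^2/2)\varphi+\mathcal O$. Solving this equation with $\varphi(0)=1$ yields
$$\varphi(t)=e^{-t^2/2-iat^3/6}+t\,\mathcal O.$$
Differentiating (B.6) in $t$, first for $Q=V$ and then for $Q=Z$, gives
$$E[ZVe^{itZ}]=\mathcal O,\qquad aE[(Z^2-1)e^{itZ}]=-at^2\varphi(t)+\mathcal O.$$
Also $E[We^{itZ}]=\mathcal O$, by (B.4). Substituting in (B.5), we find
$$Ee^{itF}=\varphi(t)\big(1+iat^3/6\big)+t\,\mathcal O=e^{-t^2/2}+t\,\mathcal O.$$
Esseen's smoothing inequality (Feller, 1971, Section XVI.3) now bounds the Kolmogorov distance by
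$$C\int_{|t|\le\varepsilon^{-2}}\frac{|Ee^{itF}-e^{-t^2/2}|}{|t|}\,dt+C\varepsilon^2\le C\varepsilon^2.\qquad∎$$
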